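\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cD{{\cal D}}
\def\bD{\bar{\cal D}}
\def\cG{{\cal G}}
\def\Tr{{\rm Tr}\,}
\def\sS{{\sf S}}
\def\sL{{\sf L}}

\begin{document}

\title{\bf Unprotected Monopole Operators in Three-Dimensional ${\cal N}=4$ Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the full spectrum of operators, protected or not, lying a finite distance above a BPS monopole operator in three-dimensional ${\cal N}=4$ gauge theory at $N_f\to\infty$. The gauge group and the magnetic charge are arbitrary. The induced action of the vector multiplet is governed by one explicit kernel, whose zeros give the dimensions of long multiplets and whose positivity shows that every BPS background is stable. For $SU(2)$ and $U(1)$ theories we also compute, for all magnetic charges, the $1/N_f$ anomalous dimensions of the lightest long multiplets that carry flavor.
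\end{abstract}

\section{Introduction}

Three-dimensional mirror symmetry \cite{IS} identifies the IR limits of two different gauge theories. It maps polynomials in the fields of one theory to monopole operators of the other. The equivalence should hold for all local operators, but its tests rely on the small subset that is protected by supersymmetry.

In Refs.\cite{BKW1,BKW2} monopole operators of abelian theories were constructed by radial quantization at large $N_f$. In Ref.\cite{B} the construction was carried over to ${\cal N}=4$ $SU(2)$ theory, and the charges of two chiral monopole operators were matched with the mirror. That analysis assumed that the BPS background minimizes the effective action. It also left open whether the gluinos acquire zero modes at intermediate coupling.

The protected sector has since been understood for any gauge group. The dimensions of BPS monopoles were obtained in Refs.\cite{GW,BKK,BK}, the superconformal index in Refs.\cite{Kim,IY}, the chiral ring in Refs.\cite{CHZ,BDG,BFN}, and protected correlators in Ref.\cite{DFPY}. These methods give no information on long multiplets. Fluctuations about monopoles at large $N_f$ have been studied mainly without supersymmetry, where the spectral sums are evaluated numerically \cite{Pufu,DMP}. The splitting of degenerate dressed monopoles in Chern-Simons QED was found in Refs.\cite{CIMP,CD}. In supersymmetric theories, unprotected operators have been studied at order $N_f$ \cite{CIMP} and at large charge \cite{HMW,CRS}. As far as we know, the unprotected spectrum above an ${\cal N}=4$ monopole of finite charge has not been determined.

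This paper determines it. For any gauge group we obtain the induced quadratic action in closed form, Eq.(\ref{action}). This settles both points left open in Ref.\cite{B} and gives the complete $N_f=\infty$ spectrum, Eqs.(\ref{Z})-(\ref{zvec}). For $SU(2)$ we go one order further, Eq.(\ref{gamma}). For example, above the minimal monopole of dimension $N_f-2$ there are long scalar multiplets with
\be\label{headline}
\Delta_\pm=N_f-1-\frac1{N_f}\left(\frac3{\pi^2}+\frac{3}{2(\pi^2-6)}\mp\frac8{\pi^2-4}\right)+O(N_f^{-2}),
\ee
in the symmetric traceless ($+$) and adjoint ($-$) representations of the flavor group $SO(2N_f)$. As in Refs.\cite{B,DMP}, we work in $1/N_f$ perturbation theory about a given magnetic background. Tunnelling between backgrounds is not included.

Section~\ref{general} treats an arbitrary gauge group. Section~\ref{su2} is devoted to $SU(2)$ and to mirror symmetry, and Section~\ref{disc} contains a discussion. The modes of the matter fields are collected in the Appendix.

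\section{Monopole Operators in ${\cal N}=4$ Gauge Theories}\label{general}

\subsection{IR Limit of ${\cal N}=4$ Gauge Theories}

Let the gauge group $G$ be compact and connected. Take $N_f$ hypermultiplets in a representation on which every nonzero generator acts nontrivially. The vector multiplet contains a gauge field $V_i$, a real scalar $\chi$, a complex scalar $\phi$, gluinos $\lambda$, $\bar\lambda$, and auxiliary fields $D_a$. The $R$-symmetry is $SU(2)_N\times SU(2)_R$. Under $SU(2)_R$ the gluinos and the matter scalars are doublets and $D_a$ is a triplet. We denote the Cartan generator of $SU(2)_N$ by $I$, so that $\phi$ and $\lambda$ have $I=1$ and $I=\frac12$.

Put $\Pi_i=-i\partial_i-V_i$ and $\Pi_4=\chi$, and define
$$
\Box=\Pi_\mu\Pi_\mu,\qquad \cD=\vec\sigma\cdot\vec\Pi+i\chi,\qquad \bD=\vec\sigma\cdot\vec\Pi-i\chi .
$$
For any field configuration
\be\label{square}
\bD\cD=\Box-\vec\sigma\cdot\vec f,\qquad \vec f=\vec B-\vec\nabla\chi ,
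\ee
where $\vec\nabla$ is the covariant derivative. The Euclidean kinetic operators of the matter scalars and fermions are
\be\label{kin}
\Box+\tfrac12\{\phi,\bar\phi\}+i\tau_aD_a,\qquad\quad
\begin{pmatrix}\bD&\bar\phi\\-\phi&\cD\end{pmatrix},
\ee
with $\tau_a$ the Pauli matrices of $SU(2)_R$. Scalars and fermions are coupled to each other through the gluinos. In the IR limit the Yang-Mills term is dropped. We use a regulator that preserves gauge invariance and supersymmetry.

The BPS monopole with magnetic charge $H$ is
\be\label{bg}
\vec B=\frac{H\vec n}{r^2},\qquad \chi=-\frac Hr,\qquad \vec n=\frac{\vec r}{r},
\ee
so that $\vec f=0$. A matter weight $w$ has charge $q_w=w(H)\in\frac12\mathbb Z$. The background breaks $G$ to the centralizer $G_H$ of $H$. It preserves an $su(2|2)$ subalgebra of the superconformal algebra, which contains rotations, $SU(2)_R$, and the central element $Z=\Delta-I$.

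Let $\cG=\Box^{-1}$ in the background (\ref{bg}). For adjoint-valued functions introduce the symmetric form
$$
\langle X,Y\rangle=\Tr(\cG X\cG Y)=\int d^3x\,d^3x'\ {\rm tr}\left[\cG(x',x)X(x)\cG(x,x')Y(x')\right].
$$
It has no UV divergence, since $|x-x'|^{-2}$ is integrable. We will show that the matter fields induce no tadpoles, and that the induced quadratic action is
\be\label{action}
S^{(2)}=N_f\Big(\langle f_i,f_i\rangle+\langle D_a,D_a\rangle+\langle\bar\phi,\Box_{ad}\phi\rangle+\langle\bar\lambda,\bD_{ad}\lambda\rangle\Big).
\ee
Here $f_i$ is linearized in the fluctuations, and the subscript $ad$ refers to the adjoint representation. Thus $S^{(2)}$ is the quadratic super-Yang-Mills action with $e^{-2}\int{\rm tr}\,XY$ replaced by $N_f\langle X,Y\rangle$. For $H=0$ this is familiar from Ref.\cite{KS}. For $H\neq0$ we use a device from instanton calculus \cite{BCCL,DD}, which expresses the fermion propagators through $\cG$:
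\be\label{inverse}
\bD^{-1}=\cD\cG,\qquad \cD^{-1}=\cG\bD,\qquad \cD\cG\bD=1 .
\ee
The Appendix shows that these are the propagators required by radial quantization.

First set $\phi$ and the gluinos to zero. Expand $\Tr\log\bD\cD$ to second order in $\delta\cD$ and $\delta\bD$. The mixed terms are
$$
\Tr(\cG\,\delta\bD\,\delta\cD)-\Tr(\cG\,\delta\bD\,\cD\cG\bD\,\delta\cD),
$$
and they cancel by Eq.(\ref{inverse}). The other terms give $\Tr\log\bD+\Tr\log\cD$. To this order the induced action per flavor is therefore
$$
\Tr\log(\Box+i\tau_aD_a)-\Tr\log(\Box-\sigma_if_i).
$$
The terms without $D_a$ and $f_i$ cancel identically. The terms linear in them vanish because Pauli matrices are traceless. The quadratic terms are the first two terms of Eq.(\ref{action}).

Next consider $\phi$. The scalars contribute $\Tr\cG\{\phi,\bar\phi\}$, and the fermions contribute
$$
-\Tr(\cD^{-1}\phi\,\bD^{-1}\bar\phi)=-2\,\Tr(\cG\,\Pi_\mu\phi\Pi_\mu\,\cG\bar\phi).
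$$
In the last expression the spinor trace has been taken. Now use
$$
2\Pi_\mu\phi\Pi_\mu=\Box\,\phi+\phi\,\Box-(\Box_{ad}\phi).
$$
The first two terms cancel the scalar contribution, and the third gives $\langle\bar\phi,\Box_{ad}\phi\rangle$.

The gluino term is fixed by supersymmetry. Omitting constant matrices, the four unbroken Poincar\'e supercharges act on the fluctuations as
$$
\bar\phi\to\bar\lambda,\quad \bar\lambda\to f,D,\quad \delta V,\delta\chi\to\lambda,\quad D\to\bD_{ad}\lambda,\quad\lambda\to\cD_{ad}\phi,\quad \phi\to0 .
$$
By Eq.(\ref{square}), the fields $(\bar\phi,\bar\lambda,f,D,\bD_{ad}\lambda,\Box_{ad}\phi)$ transform into one another with constant coefficients and no derivatives. They are the components of the linearized chiral field strength $W(\theta)$, on which the supercharges act as $\partial/\partial\theta$. The Yang-Mills action is the $\theta^4$ component of $\int{\rm tr}\,W^2$. Expression (\ref{action}) is the $\theta^4$ component of $N_f\langle W,W\rangle$, so it is invariant too. Since $I$ is conserved, the true quadratic action can differ from it only by an invariant term $\bar\lambda M\lambda$. The variation of this term contains $DM\lambda$, which nothing can cancel. Hence $M=0$, and Eq.(\ref{action}) follows.

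\subsection{Radial Quantization}

Let $\tau=\ln r$. Consider a matrix element of $X$ between weights of charges $q$ and $q'$. It carries charge $Q=q-q'$ and is expanded in functions $r^{Z-2}Y_{QJM}$, where $Y_{QJM}$ is a monopole harmonic of spin $J\ge|Q|$. The form $\langle\,,\rangle$ is diagonal in this basis. Its eigenvalue, computed in the Appendix, is
\be\label{k}
k^{qq'}_J(Z)=\frac1{2\pi}\sum_{j\ge|q|}\ \sum_{j'\ge|q'|}
\begin{pmatrix}j&j'&J\\-q&q'&Q\end{pmatrix}^{\!2}\frac{n}{n^2-Z^2},\qquad n=j+j'+1 .
\ee
The sums run in unit steps. The orthogonality relation $\sum_j(2j+1)(3j)^2=1$ shows that the coefficients do not all vanish. It also bounds each of them by $1/n$, so the series converges.

Let $\alpha$ be a root or zero. On the corresponding weight space of the complexified Lie algebra the kernel is
$$
X^\dagger k^\alpha_J(Z)X=\sum_{w,w'}|X_{ww'}|^2\,k_J^{q_wq_{w'}}(Z),\qquad J\ge|\alpha(H)| .
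$$
It is a function for each root and a square matrix on the Cartan subalgebra. We write $k_J$ when $\alpha$ is immaterial. Every term of Eq.(\ref{k}) has a nonnegative coefficient and $n\ge J+1$. This has three consequences.
\begin{enumerate}
\item[(i)] The real part of $X^\dagger k_JX$ is positive for $|{\rm Re}\,Z|<1$.
\item[(ii)] All zeros of $\det k_J$ are real and satisfy $|Z|>J+1$. Indeed, the imaginary part of $X^\dagger k_JX$ has the sign of ${\rm Im}\,Z^2$, and $k_J$ is positive for real $Z^2<(J+1)^2$.
\item[(iii)] If $k_J$ is a function, it increases from $-\infty$ to $+\infty$ between consecutive positive poles. It has exactly one simple zero in each such interval and no other positive zeros.
\end{enumerate}

We can now check stability. A field of dimension $d$ with energy $E$ behaves as $r^{E-d}$, and Euclidean fluctuations have $E=i\omega$. The fields $f_i$ and $D_a$ have dimension two, so their kernel is $k_J(i\omega)>0$. For $\bar\phi\sim r^{E-1}$ and $\phi\sim r^{-E-1}$ the kernel is
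\be\label{phikernel}
(J-E)(J+1+E)\,k_J(E+1).
\ee
At $E=i\omega$ it is a sum, with nonnegative coefficients, of the terms
$$
\frac{J-i\omega}{n-1-i\omega}\cdot\frac{J+1+i\omega}{n+1+i\omega}.
$$
For $\omega>0$ the phase of the first factor lies in $(-\frac\pi2,0]$ and that of the second lies in $(0,\frac\pi2)$. The product thus has positive real part, and the same holds for $\omega<0$ by conjugation. At $\omega=0$ it is positive unless $J=0$. So no BPS background has a negative mode, for any $G$ and $H$. This contrasts with non-supersymmetric QCD, where many monopole backgrounds are unstable \cite{DMP}.

In Ref.\cite{B} the Yang-Mills term was restored with a coupling $g$ that is constant on $S^2\times R$. The argument there requires that the gluinos have no zero-energy mode at any $g$. The deformation adds a positive constant $1/g^2$ to $N_fk_J$, and the gluino kernel becomes
$$
\left[g^{-2}+N_fk_J(E+\tfrac12)\right]\bD_{ad}.
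$$
At $E=0$ the first factor is invertible by (i). The second acts on functions of degree $-\frac32$, where it is invertible by Eq.(\ref{diracmodes}). Hence there are no zero modes for any $0<g\le\infty$.

\subsection{Quantum Numbers}

We weight a state by $x^Zt^I$, with $I$ measured from the vacuum of the given magnetic sector. The symbol $[j,h]$ denotes the character of spin $j$ under rotations and spin $h$ under $SU(2)_R$, and it is zero for $j<0$. We need the following short and long characters of $su(2|2)$ \cite{Beisert}:
\begin{align*}
\sS^p_Z&=x^Z\left(t^p[Z-1,0]+t^{p+\frac12}[Z-\tfrac12,\tfrac12]+t^{p+1}[Z,0]\right),\\
\sL_J&=[J,0]\left(t^{-1}+t+(t^{-\frac12}+t^{\frac12})[\tfrac12,\tfrac12]+[1,0]+[0,1]\right).
\end{align*}
The free matter quanta found in the Appendix have the character
\be\label{zhyp}
z_{hyp}=\sum_w\left(u^w\,{\bf N}_f+u^{-w}\,\bar{\bf N}_f\right)\sum_{j\ge|q_w|}\sS^{-1/2}_{j+1/2},
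\ee
where $u$ lies in the maximal torus of $G$ and ${\bf N}_f$ is the fundamental flavor character.

Fluctuations of the vector multiplet are of order $N_f^{-1/2}$. On states with finitely many quanta they couple with finite strength only to the flavor-singlet pair operators $N_f^{-1/2}\sum_sa_s^\dagger b_s^\dagger$ and their conjugates. At $N_f=\infty$ these operators are independent oscillators. The pairs and the vector multiplet thus form a linear system, whose determinant is that of the free pairs times that of the kernel of $S^{(2)}$. Each zero of the latter determinant adds an oscillator to the free Fock space, and each pole removes one. The same counting is used for double-trace flows \cite{GKT}.

Each kernel in Eq.(\ref{action}) is a product of $k_J$ and differential operators, so the two kinds of factors can be counted separately. For the field $D_a$ there is only the factor $k_J(E)$.

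For $\bar\phi$ and $\phi$ the kernel is (\ref{phikernel}). A zero at $E>0$ is a quantum created by $\bar\phi$, with $I=-1$ and $Z=E+1$. A zero at $E<0$ is a quantum created by $\phi$, with $I=1$ and $Z=-E-1$. The zero at $J=E=0$ belongs to the first class, because unitarity requires $Z\ge0$. The polynomial factor therefore gives $Z=J+1$ with $I=-1$, and $Z=J$ with $I=1$.

For the gluinos take $\bar\lambda\sim r^{Z-2}$ and $\lambda\sim r^{-Z-1}$. By Eq.(\ref{diracmodes}), $\bD_{ad}$ has zeros at $Z=J+1$ with spin $J+\frac12$ and at $Z=-J$ with spin $J-\frac12$. They describe quanta with $I=-\frac12$ and $I=\frac12$ respectively.

For $V_i$ and $\chi$, regard the fluctuation as the $2\times2$ matrix $\delta\cD$. Then
$$
\bD_{ad}\,\delta\cD=F-\vec\sigma\cdot\vec f,\qquad F=[\Pi_\mu,\delta\Pi_\mu].
$$
We fix the gauge with the scale-invariant term $\int d^3x\,r\,{\rm tr}\,F^\dagger F$. The kernel is then $\bD_{ad}^\dagger\,{\rm diag}(1,k,k,k)\,\bD_{ad}$, and the ghost operator is $\Box_{ad}$. The factor $\bD_{ad}$ gives modes of energy $J$ and spin $(J-\frac12)\otimes\frac12$. Its adjoint gives modes of energy $J+1$ and spin $(J+\frac12)\otimes\frac12$. The ghosts remove spin $J$ at both energies. For $J=\alpha(H)=0$ a ghost of zero energy is left over. It represents the constant gauge transformations in $G_H$, whose effect is to impose the Gauss law.

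For each $\alpha$ and each $J\ge|\alpha(H)|$ we have found the following contributions.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{c|c|c}
fields & differential factor & each positive zero of $k_J$\\ \hline
$D_a$ & none & $[J,1]$\\
$\bar\phi,\phi$ & $x^{J+1}t^{-1}[J,0]+x^Jt\,[J,0]$ & $(t^{-1}+t)[J,0]$\\
$\bar\lambda,\lambda$ & $x^{J+1}t^{-\frac12}[J+\frac12,\frac12]+x^Jt^{\frac12}[J-\frac12,\frac12]$ & $(t^{-\frac12}+t^{\frac12})[J,0][\frac12,\frac12]$\\
$V_i,\chi$ & $x^{J+1}[J+1,0]+x^J[J-1,0]$ & $[J,0][1,0]$
\end{tabular}
\end{center}
The middle column sums to $\sS^{-1}_{J+1}+\sS^0_J$ and the last column to $\sL_J$. The generating function of operators with magnetic charge $H$ at $N_f=\infty$ is therefore
\be\label{Z}
{\cal Z}_H=\int_{G_H}du\ {\rm Exp}\left(z_{hyp}+z_{vec}\right),
\ee
\be\label{zvec}
z_{vec}=\sum_\alpha u^\alpha\sum_{J\ge|\alpha(H)|}\Big[d_\alpha\left(\sS^{-1}_{J+1}+\sS^0_J\right)+\sL_J\sum_{Z>0}\nu^\alpha_J(Z)\,x^Z\Big].
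\ee
Here $du$ is the Haar measure, and Exp is the character of the Fock space built on the given bosons and fermions. The number $d_\alpha$ is one for a root and ${\rm rank}\,G$ for $\alpha=0$. The integer $\nu^\alpha_J(Z)$ is the order of $\det k^\alpha_J$ at $Z$, positive at a zero and negative at a pole. By (ii), every new long multiplet lies strictly above the unitarity bound $Z=J+1$.

The short terms in Eq.(\ref{zvec}) are the modes seen in weakly coupled deformations of the theory \cite{BK}. The long terms cancel in the index and are the new information.

As a check, let us recover the dimension of the vacuum, which is $\Delta_0=I_0=\frac12\sum(-1)^FI$. We regulate the sum by $e^{-\epsilon Z}$ and subtract its value at $H=0$. A long multiplet contributes zero. A short multiplet contributes $-\frac12$ in $z_{hyp}$ and $+\frac12$ in $z_{vec}$. Each weight and flavor then gives $-e^{-\epsilon|q_w|}/(2\sinh\frac\epsilon2)$, and each root gives $\frac12e^{-\epsilon|\alpha(H)|}\coth\frac\epsilon2$. Hence
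\be\label{D0}
\Delta_0=N_f\sum_w|w(H)|-\sum_\alpha|\alpha(H)| ,
\ee
which is the known formula \cite{GW,BK}.

\section{Monopole Operators in ${\cal N}=4$ $SU(2)$ Gauge Theory}\label{su2}

\subsection{Flavor Singlets}

Let $G=SU(2)$ with $N_f$ fundamental hypermultiplets, and let $H=\frac12{\rm diag}(m,-m)$ with $m\ge1$. Then $G_H=U(1)$, $\Delta_0=m(N_f-2)$, and the flavor group is $SO(2N_f)$. From now on we write
$$
k_J=k_J^{\frac m2,\frac m2},\qquad k^W_J=k_J^{\frac m2,-\frac m2}
$$
for the neutral and charged kernels. Neither has a pole or a zero for $|Z|<m+1$.

The neutral multiplet $\sS^{-1}_1$ consists of the broken generators: a lowering operator of $SU(2)_N$, four supercharges, and the translations. States without these quanta represent superconformal primaries and their $su(2|2)$ descendants. Each zero $Z_*>0$ of $k_J$ thus gives a long superconformal multiplet. Its primary is a singlet of flavor and of $SU(2)_R$, has spin $J$ and $SU(2)_N$ spin $\Delta_0-1$, and has dimension $\Delta_0+Z_*-1$.

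For $m=1$ the squared $3j$ symbols in Eq.(\ref{k}), summed at fixed $n$, are
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & $k_0$ & $k_1$ & $k^W_1$\\ \hline
$n=2,4,\dots$ & $1/n$ & $1/[n(n^2-1)]$ & $n/[2(n^2-1)]$\\
$n=3,5,\dots$ & $0$ & $1/n$ & $1/(2n)$
\end{tabular}
\end{center}
It follows that $k^W_1=\frac12(k_0+k_1)$ and
$$
2\pi k_0=\frac1{2Z^2}-\frac\pi{4Z}\cot\frac{\pi Z}2,\qquad
2\pi k_1=\frac{2\pi k_0+\frac12}{Z^2-1}+\frac\pi{4Z}\tan\frac{\pi Z}2 .
$$
In particular, the minimal monopole carries a tower of scalar long multiplets with irrational-looking dimensions fixed by an elementary equation:
\be\label{tan}
\Delta=N_f-3+Z_*,\qquad \tan\frac{\pi Z_*}2=\frac{\pi Z_*}2,\qquad Z_*=2.86\ldots,\ 4.91\ldots,\ \dots
\ee
Below we need the static values
\be\label{static}
2\pi k_0(0)=\frac{\pi^2}{24},\qquad 2\pi k_1(0)=\frac{\pi^2-6}{12},\qquad 2\pi k_1^W(0)=\frac{\pi^2-4}{16}.
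\ee

\subsection{Quantum Numbers at Order $1/N_f$}\label{order}

In this subsection all kernels are evaluated at $Z=0$, and $s=m+1$.

The matter quanta have color $\pm$ and a vector index $A$ of $SO(2N_f)$. The Gauss law forces their number to be even, so a flavored state has $Z\ge s$. At $Z=s$ it contains two quanta of opposite colors from the lowest multiplet $\sS^{-1/2}_{s/2}$. It may also contain any number of quanta $\sS^0_0=t$, which are the constant mode of $\phi$. The flavor representation is symmetric traceless ($\varepsilon=1$) or adjoint ($\varepsilon=-1$).

The lowest multiplet contains a fermion of spin $\frac{m-1}2$ with $I=-\frac12$, a scalar doublet of spin $\frac m2$, and a fermion of spin $\frac{m+1}2$ with $I=\frac12$. Two fermions of the first kind form the primaries of long multiplets $\sL_J$ with $J=0,\dots,m-1$. Two scalars form $SU(2)_R$ triplets with $I=0$ and $J=0,\dots,m$, and those with $J<m$ lie in these $\sL_J$. Each of these states is the only one with its quantum numbers. There is thus no mixing, and either may be used to compute the anomalous dimension.

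The triplet with $J=m$ is protected. Its top component saturates the bound $Z\ge J_3+R_3$, where $R_3$ is the Cartan generator of $SU(2)_R$. It can be lifted only by pairing with another saturating state with the same flavor and the same values of $Z$ and $I-R_3$. The available saturating quanta are a scalar, a fermion of the second kind, and $\phi$. They have $I-R_3=-\frac12$, $\frac12$ and $1$. Our state has $I-R_3=-1$, and no other combination gives this value.

At order $1/N_f$ the energy of a pair is shifted by self-energies and by the exchange of one vector multiplet field. The annihilation channel acts only on flavor singlets. The self-energies are independent of $J$ and $\varepsilon$. The exchange occurs at zero frequency, because the initial and final one-particle energies coincide. Splittings in Chern-Simons QED were obtained in a similar way in Refs.\cite{CIMP,CD}. Neutral fields act trivially on flavor, while charged fields interchange the two flavor indices. The shift therefore has the form $\bar\gamma_J+\varepsilon\,\delta_J$. It vanishes for $J=m$ and both signs of $\varepsilon$, so $\bar\gamma_m=0$, and this fixes the self-energies.

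We compute $\bar\gamma_J$ on the scalar triplets. On $S^2\times R$ consider static neutral fluctuations
$$
(\delta V_\tau,\ \delta B,\ \delta\chi,\ D_a)=(a,\ b,\ c,\ d_a)\,Y_{\ell M}\,{\rm diag}(1,-1),
$$
where $Y_{\ell M}$ is a real spherical harmonic and $\delta B$ is the magnetic field through the sphere. The harmonic $\ell=0$ gives a shift independent of $J$, so we take $\ell\ge1$. Up to the sign of $a$,
$$
\vec f=(b+c)\,\vec n\,Y-c\,\vec\nabla Y+a\,\vec n\times\vec\nabla Y .
$$
The Cartesian components of $\ell\vec nY+\vec\nabla Y$, $\vec n\times\vec\nabla Y$ and $(\ell+1)\vec nY-\vec\nabla Y$ have spins $\ell-1$, $\ell$ and $\ell+1$. The action (\ref{action}) per unit $\tau$ is therefore
\begin{align}\label{staticaction}
2N_f\Big[&\,k_\ell\left(\ell(\ell+1)a^2+d_ad_a\right)+\frac{\ell\,k_{\ell-1}}{2\ell+1}(b-\ell c)^2\nonumber\\
&+\frac{(\ell+1)k_{\ell+1}}{2\ell+1}\big(b+(\ell+1)c\big)^2\Big].
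\end{align}

A scalar in the lowest Landau level has energy $s/2$. On that level the variation of $\Pi_i\Pi_i$ is $bY$, and the variation of $\chi^2$ is $-mcY$. By Eq.(\ref{kin}), a scalar of color $\pm$ has the energy shift
$$
\delta E_\pm=\left(\mp ia+\frac{b-mc\pm i\tau_ad_a}{s}\right)Y_{\ell M}(\vec n),
$$
projected to the lowest level. To match Eq.(\ref{staticaction}) we write
$$
(2\ell+1)(b-mc)=(s+\ell)(b-\ell c)+(\ell-m)\big(b+(\ell+1)c\big).
$$
The interaction energy is minus the Gaussian average of $\delta E_+\delta E_-$. On a triplet $\tau_a\otimes\tau_a=1$. Summing over $\ell$ and $M$ gives $-(16\pi N_f)^{-1}\sum_\ell U_\ell\,P_\ell(\vec n_1\cdot\vec n_2)$, where
\be\label{U}
U_\ell=\left(\frac1{\ell(\ell+1)}+\frac1{s^2}\right)\frac{2\ell+1}{k_\ell}+\frac{(s+\ell)^2}{s^2\ell\,k_{\ell-1}}+\frac{(m-\ell)^2}{s^2(\ell+1)k_{\ell+1}} .
\ee
By the Wigner-Eckart theorem, the average of $P_\ell$ in a pair of spin $J$ is
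$$
p_\ell(J)=(-1)^{m+J+\ell}s^2\begin{Bmatrix}j&j&J\\ j&j&\ell\end{Bmatrix}\begin{pmatrix}j&j&\ell\\ j&-j&0\end{pmatrix}^{\!2},\qquad j=\frac m2 ,
$$
which vanishes for $\ell>m$. Using $\bar\gamma_m=0$ we obtain
\be\label{gbar}
\bar\gamma_J=-\frac1{16\pi N_f}\sum_{\ell=1}^m\big(p_\ell(J)-p_\ell(m)\big)U_\ell .
\ee

We compute $\delta_J$ on the fermionic primaries. A transition between the two colors of the lowest fermion carries spin at most $m-1$. The only charged boson with such a spin is one helicity component $v=(\delta V_{\hat\theta}\pm i\delta V_{\hat\varphi})_{+-}$ of the gauge field along the sphere, and its spin is exactly $m-1$. For static $v$, only the commutator of $\delta\vec V$ with the background $\chi$ contributes to $\vec f$. This gives $|\vec f_{+-}|^2=\frac12m^2|v|^2$. The Cartesian components of $\vec f_{+-}$ have charge $m$ and combine to total spin $m-1$, so they lie in the harmonic $J=m$. The action per unit $\tau$ is then $N_fm^2k^W_m\int|v|^2$.

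The two lowest fermions have opposite chiralities on $S^2$. Up to a phase they couple to $v$ through $\int(v\,\psi^\dagger_{+A}\psi_{-A}+{\rm h.c.})$. The bilinear contains only spin $m-1$, so eliminating $v$ gives a contact interaction. After normal ordering it is
$$
\frac1{N_fm^2k^W_m}\int d\Omega\ \psi^\dagger_{+A}\psi^\dagger_{-B}\psi_{-A}\psi_{+B}.
$$
On a pair with wave function $\Psi_J(\vec n_1,\vec n_2)$ the integral equals $\varepsilon\int d\Omega\,|\Psi_J(\vec n,\vec n)|^2$. With $j'=\frac{m-1}2$,
$$
\int d\Omega\,|\Psi_J(\vec n,\vec n)|^2=\frac{m^2}{4\pi}\begin{pmatrix}j'&j'&J\\ j'&-j'&0\end{pmatrix}^{\!2}=\frac{m^2}{4\pi}\,\frac{(m-1)!^2}{(m-1-J)!\,(m+J)!}.
$$

We conclude that the lightest flavored long multiplets of magnetic charge $m$ have primaries of spin $J=0,\dots,m-1$. These are $SU(2)_R$ singlets with $SU(2)_N$ spin $m(N_f-2)-1$, and their dimensions are
\be\label{gamma}
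\Delta=m(N_f-1)+\bar\gamma_J+\frac{\varepsilon}{4\pi N_fk^W_m}\,\frac{(m-1)!^2}{(m-1-J)!\,(m+J)!}+O(N_f^{-2}).
\ee
For $m=1$ we have $p_1(0)=\frac13$, $p_1(1)=-\frac19$ and $U_1=\frac94(k_0^{-1}+k_1^{-1})$. Inserting Eq.(\ref{static}) gives Eq.(\ref{headline}), or
$$
\Delta_+\approx N_f-1+\frac{0.671}{N_f},\qquad \Delta_-\approx N_f-1-\frac{2.055}{N_f}.
$$

In $U(1)$ theory with $N_f$ hypermultiplets of unit charge there is no charged exchange, and the action (\ref{staticaction}) is halved. The corresponding multiplets are in the adjoint of $SU(N_f)$ and have $\Delta=\frac12mN_f+m+2\bar\gamma_J$.

Supersymmetry provides a test of this calculation, since $\bar\gamma_J$ can also be probed with the fermionic primaries. These couple only through $\delta E_\pm=(\mp ia-c)Y_{\ell M}$. For $m=2$ they have spin $\frac12$, so only $\ell=1$ depends on $J$, and Eq.(\ref{staticaction}) gives
$$
\bar\gamma_0-\bar\gamma_1=-\frac1{16\pi N_f}\cdot\frac49\left(\frac1{k_0}+\frac3{2k_1}+\frac1{2k_2}\right).
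$$
For the scalars, $p_1(0)-p_1(1)=\frac14$ and $p_2(0)-p_2(1)=\frac3{20}$, while
$$
U_1=\frac{16}{9k_0}+\frac{11}{6k_1}+\frac1{18k_2},\qquad U_2=\frac{25}{18}\left(\frac1{k_1}+\frac1{k_2}\right).
$$
Equation (\ref{gbar}) then gives the same three coefficients.

\subsection{Comparison with the Mirror Symmetry Predictions}

The mirror of the $SU(2)$ theory is the affine $D_{N_f}$ quiver \cite{IS}. The only oscillator with $Z=0$ in Eq.(\ref{zvec}) is the constant mode of $\phi$. For $m=1$ the vacuum and its first $\phi$ excitation have dimensions $N_f-2$ and $N_f-1$. These are the two generators of the mirror Higgs branch identified in Ref.\cite{B}. Equations (\ref{tan}) and (\ref{gamma}) give the dimensions of long multiplets next to them. The quiver has no small parameter, so for it these are predictions.

One unprotected comparison is possible. Since $D_3=A_3$, the $SU(2)$ theory with three flavors has the same mirror as the $U(1)$ theory with four flavors. For $N_f=3$ the operator with dimension $\Delta_-$ is a scalar, is neutral under both $R$-symmetry groups, and lies in the ${\bf 15}$ of $SO(6)$. The sector with $m=0$ has no scalar bilinear with these quantum numbers. In the $U(1)$ theory the lightest such operator is the $SU(2)_R$ singlet bilinear of matter scalars.

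The dimension of this bilinear follows from the same method at zero flux. It differs from the protected triplet only through the exchange of $d_a$ with $\ell=0$. Since $k^{00}_0(0)=\pi/16$, this exchange contributes
$$
-\frac{\tau_a\otimes\tau_a}{8\pi N_fk^{00}_0(0)}=-\frac{2\,\tau_a\otimes\tau_a}{\pi^2N_f}.
$$
The singlet therefore has dimension $1+8/(\pi^2N_f)$. The normalization can be checked in ${\cal N}=2$ SQED, where only $d_3$ is present and the flavor current multiplets are protected. There the same formula gives $1-4/(\pi^2N_f)$ for the chiral mesons, in agreement with Ref.\cite{KPSS}.

Setting $N_f=3$ in the $SU(2)$ theory and $N_f=4$ in the $U(1)$ theory, we find
$$
\Delta_{SU(2)}\approx1.32,\qquad \Delta_{U(1)}\approx1.20 .
$$
The leading-order values were $2$ and $1$, so the first corrections remove most of the difference. This is an extrapolation to small $N_f$ with no control on the error, and we regard it only as evidence.

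\section{Discussion}\label{disc}

We have solved the large $N_f$ limit of ${\cal N}=4$ gauge theories in the sector of an arbitrary BPS monopole. All fluctuations of the vector multiplet are controlled by the product of two scalar propagators. Its positivity shows that the background is stable and that the gluinos have no zero modes at any coupling. Its zeros and poles give the long multiplets, which cannot be seen in the index or in the chiral ring.

For $SU(2)$ and $U(1)$ we have also found the first correction to the dimensions of the lightest flavored long multiplets. The calculation reduces to a finite sum because one member of each degenerate family is protected. We have not computed the $1/N_f$ corrections to the singlet energies (\ref{tan}), which require the cubic and quartic induced vertices.

It would be interesting to compare Eq.(\ref{gamma}) at large $m$ with the effective theory on the moduli space \cite{HMW,CRS}, and Eq.(\ref{headline}) with the numerical bootstrap.

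\section*{Appendix: Radial Quantization of the Matter Fields}

Consider a field of charge $q$ in the background (\ref{bg}). The angular part of $\Pi_i\Pi_i$ has eigenvalues $[j(j+1)-q^2]/r^2$, and $\chi^2=q^2/r^2$. The solutions of $\Box u=0$ are thus $r^jY_{qjM}$ and $r^{-j-1}Y_{qjM}$ with $j=|q|,|q|+1,\dots$, as in Ref.\cite{BKW2}. The propagator is
$$
\cG=\frac1{\sqrt{rr'}}\sum_{j,M}\frac{e^{-(j+\frac12)|\tau-\tau'|}}{2j+1}\,Y_{qjM}(\vec n)Y^*_{qjM}(\vec n') .
$$
To obtain Eq.(\ref{k}) we multiply two such propagators and use
$$
\sum_{M,M'}\left|\int d\Omega\,Y^*_{qjM}Y_{QJM''}Y_{q'j'M'}\right|^2=\frac{(2j+1)(2j'+1)}{4\pi}\begin{pmatrix}j&j'&J\\-q&q'&Q\end{pmatrix}^{\!2},
$$
together with $\int d\tau\,e^{Z\tau-n|\tau|}=2n/(n^2-Z^2)$. The result is continued in $Z$ from the strip where this integral converges.

Let $\gamma=\vec\sigma\cdot\vec n$, and let $\cD_S$ be the Dirac operator on $S^2$, which anticommutes with $\gamma$. On total spin $\ell$ one has $\cD_S^2=(\ell+\frac12)^2-q^2$. For $q\ne0$ there is a single multiplet with $\ell=|q|-\frac12$, and it has $\gamma={\rm sign}\,q$. In polar coordinates
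$$
\bD=-\frac{i\gamma}r\left(r\partial_r+1-h\right),\qquad h=q\gamma-i\gamma\cD_S,\qquad h^2=(\ell+\tfrac12)^2 .
$$
Both signs of $h$ occur for $\ell\ge|q|+\frac12$, while $h=|q|$ for $\ell=|q|-\frac12$. The homogeneous solutions of $\bD\psi=0$ are therefore
\be\label{diracmodes}
r^{J-1}\ \text{ with spin }J-\tfrac12,\qquad r^{-J-2}\ \text{ with spin }J+\tfrac12,\qquad J=|q|,|q|+1,\dots,
\ee
where the first solution is absent for $J=0$. For $\cD$ the sign of the term $q\gamma$ is reversed.

Since $h$ has no zero eigenvalue, $\bD$ has a unique Green function that decays at both ends of $S^2\times R$, and this is a two-sided inverse. By Eq.(\ref{square}), $\bD\,\cD\cG=1$. After the Weyl rescaling of a fermion, the terms of $\cD\cG$ behave as $r^j$ for $r\to0$ and as $r^{-j-1}$ for $r\to\infty$. The only term that would not decay has $j=q=0$, and it is a constant annihilated by $\cD$. Hence $\cD\cG$ is that Green function. Taking the adjoint gives the rest of Eq.(\ref{inverse}).

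By Eq.(\ref{kin}), the fermions on which $\bD$ and $\cD$ act have $I=-\frac12$ and $I=\frac12$. For each $j\ge|q|$ the particles, and likewise the antiparticles, are then as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & energy & $I$ & character\\ \hline
fermion & $j$ & $-\frac12$ & $[j-\frac12,0]$\\
scalar & $j+\frac12$ & $0$ & $[j,\frac12]$\\
fermion & $j+1$ & $\frac12$ & $[j+\frac12,0]$
\end{tabular}
\end{center}
All of them have $Z=j+\frac12$, and together they form $\sS^{-1/2}_{j+1/2}$. This gives Eq.(\ref{zhyp}).

\end{document}
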